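\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\title{A short proof of the stability of high energy choreographies of repelling particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rom-Kedar and Turaev showed that $N$ repelling particles in a container can follow an elliptic billiard orbit forever, for a positive measure set of initial conditions, so that the gas is non-ergodic at every sufficiently high energy. A short proof is given under the same hypotheses. The coupling constant is separated from the steepness of the wall, and the wall is regularized by one explicit change of time. The return map is then smooth in the coupling constant, and Taylor's formula takes the place of averaging. The same argument covers weakly coupled smooth systems.
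\end{abstract}

\tableofcontents

\section{Introduction}

How much must be known about a steep wall in order to show that the hot gas it encloses is not ergodic? We show that one qualitative fact is enough: the flow through a transverse reflection converges, with all derivatives, as the wall becomes hard. We give a direct proof of this fact and deduce the main theorem of Rom-Kedar and Turaev \cite[Theorem 3]{RT} on KAM-stable choreographies in a container, together with its smooth counterparts \cite[Theorems 1, 2]{RT}. The error term printed in \cite{RT} needs a qualification, which is explained in Remark \ref{rem:error}.

\medskip
\textbf{Hard spheres and smooth gases.} Ergodicity is known for large classes of hard sphere systems \cite{Sinai,Simanyi}. It can be lost when the interaction is smoothed, as Donnay \cite{Donnay} showed for two particles. The mechanism found in \cite{RT} works for every $N$. The particles travel along a common periodic path, and the averaged repulsion keeps them apart.

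\medskip
\textbf{Steep walls.} Smooth convergence to the billiard flow near regular reflections was established in \cite{TR,RRT}, and in the presence of a background potential in \cite{KR}. Lemma \ref{lem:wall} below is a version of these results with a parameter. Its proof turns the equations into a convex combination of free flight and a push along the normal, a form familiar from the regularization of discontinuous vector fields \cite{ST}.

\medskip
\textbf{The original proof.} In \cite{RT} the Hamiltonian is averaged along the whole path, walls included. The averaging transformation loses smoothness at the impacts. Controlling it takes boundary layer asymptotics, special charts at the impacts, comparisons with several truncated systems, and a class of weakly regular functions. Three observations make this unnecessary.
\begin{enumerate}
\item The small parameter $\delta$ multiplies both the wall and the interaction. If the second factor is renamed $\mu$, the return map is smooth in $\mu$, uniformly in $\delta$. We expand in $\mu$ and set $\mu=\delta$ afterwards.
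\item Only one Taylor coefficient matters: the work done on each particle during one turn. As in the Poincar\'e--Melnikov method, it is given by the gradient of the averaged potential.
\item In time--energy coordinates the energy constraint is linear. The twist condition then follows by splitting the actions into their mean and the deviations from it.
\end{enumerate}
From \cite{RT} we keep the scaling of the actions, the completion of the square which separates phases from transverse motion, the passage to a high iterate of the return map, and the use of the speed invariance of billiards. No lemma of \cite{RT} and no theorem on steep potentials is assumed. The outside tools are the Birkhoff normal form \cite{AKN} and the classical KAM theorem.

Section \ref{sec:setup} states the results. Section \ref{sec:smooth} treats smooth systems, by an argument that allows the single particle to depend on $\delta$. Section \ref{sec:container} checks that the argument applies in a container. After the discussion, an appendix, on which the two theorems do not depend, sharpens the estimate of the phases.

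\section{Setup and main results}\label{sec:setup}

Let $N,d\geqslant2$ and $x^{(n)}=(q^{(n)},p^{(n)})\in\R^{2d}$. All data are of class $C^\infty$. We consider
\begin{equation}\label{eq:H}
H=\sum_{n=1}^N H_0(x^{(n)})+\delta\,\cW,\qquad \cW=\sum_{n\neq n'}W(q^{(n)}-q^{(n')}).
\end{equation}
The assumptions below are those of \cite{RT} and carry the same labels.

\subsection{Assumptions on the single particle}

Let $H_0$ have an elliptic periodic orbit $L^*$ of energy $E^*$ and period $T=2\pi/\omega_0$. Write it as $x^*(\omega_0t)$, where $x^*=(q^*,p^*)$, and write its multipliers as $e^{\pm i\beta_j}$, where $\beta_j=T\omega_j$, $j=1,\dots,d-1$.

\medskip\noindent\textbf{SP2: Non-resonance.} \emph{$l\cdot\beta\notin2\pi\mathbb Z$ for integer vectors $l$ with $1\leqslant\sum|l_j|\leqslant4$.}

\medskip\noindent
Near $L^*$ there are then Birkhoff coordinates $(\theta,I_0,z)$, with $z_j=\sqrt{2I_j}\,e^{i\varphi_j}$, in which
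\begin{equation}\label{eq:BNF}
H_0=E^*+\omega\cdot\cI+\tfrac12A\cI\cdot\cI+O(|I_0|^3+|z|^5).
\end{equation}
Here $I=(I_1,\dots,I_{d-1})$, $\cI=(I_0,I)$ and $\omega=(\omega_0,\dots,\omega_{d-1})$.

\medskip\noindent\textbf{SP1: Acceleration.} \emph{$A_{00}>0$.}

\medskip\noindent\textbf{SP3: Twist.} \emph{$\det A\neq0$ and $\det\left(\begin{smallmatrix}0&\omega\\ \omega^\top&A\end{smallmatrix}\right)\neq0$.}

\medskip\noindent
The second inequality says that the form $A$ is non-degenerate on the hyperplane $\omega\cdot\cI=0$.

\subsection{Assumptions on the coupling}

The averaged potential
$$U(\theta^{(1)},\dots,\theta^{(N)})=\frac1{2\pi}\int_0^{2\pi}\cW\big(q^*(s+\theta^{(1)}),\dots,q^*(s+\theta^{(N)})\big)\,ds$$
is unchanged by a common shift of the phases. Fix a local minimum $\theta_{min}$ of $U$. A repelling potential $W$ is infinite at the origin or on a ball around it, and we require that this core is avoided.

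\medskip\noindent\textbf{IP2: No collisions.} \emph{$W$ is smooth near $q^*(s+\theta^{(n)}_{min})-q^*(s+\theta^{(n')}_{min})$ for all $s$ and all $n\neq n'$.}

\medskip
Put $\Pi=\{v\in\R^N:\sum v_n=0\}$, and let $v^\circ$ denote the orthogonal projection of $v\in\R^N$ to $\Pi$. A \emph{KAM-torus} is a smooth invariant Lagrangian torus with Diophantine frequency vector $\nu$ and non-degenerate twist. That is, in suitable angle--action coordinates $(\phi,\rho)$ near it, the Hamiltonian is
\begin{equation}\label{eq:KAMtorus}
\const+\nu\cdot\rho+\tfrac12B\rho\cdot\rho+O(|\rho|^3),\qquad\det B\neq0 .
\end{equation}

\noindent\textbf{IP1: KAM assumption.} \emph{The Hamiltonian $H_{av}=\frac12|J|^2+U(\theta_{min}+\psi)$, $(\psi,J)\in\Pi\times\Pi$, has a non-degenerate minimum at the origin and has KAM-tori arbitrarily close to it.}

\medskip\noindent
Positive constant factors in front of the two terms are immaterial, as they are removed by rescaling $J$ and time.

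\subsection{Choreographies of smooth systems}

\begin{mainthm}\label{thm:smooth}
Assume SP1--SP3, IP1 and IP2, and let $\eta>0$. For all sufficiently small $\delta>0$, each energy level of (\ref{eq:H}) with $|H-NE^*|\leqslant\delta$ contains a set of positive Liouville measure of initial conditions whose solutions are quasi-periodic and satisfy, for all $t$ and $n$,
\begin{equation}\label{eq:chor}
x^{(n)}(t)=x^*\big(\bar\omega t+\theta^{(n)}_{min}+\psi_n(t)\big)+O(\delta^{1/4}),\qquad|\psi_n(t)|\leqslant\eta,\qquad\bar\omega=\omega_0+O(\delta^{1/2}).
\end{equation}
The constant $\bar\omega$ depends on the solution. The constants in $O(\cdot)$ depend neither on the solution nor on $t$ and $\eta$.
\end{mainthm}

For a bounded smooth $W$, assumption IP2 is vacuous. Thus bounded and repelling potentials are covered together.

\subsection{High-energy particles in a container}

Let $D\subset\R^d$ be a bounded domain with piecewise smooth boundary, and let $V$ be smooth in $D$ and tend to $+\infty$ at $\partial D$. Consider the level $H=Nh$ of
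\begin{equation}\label{eq:gas}
H=\sum_{n=1}^N\Big(\tfrac12|p^{(n)}|^2+V(q^{(n)})\Big)+\cW .
\end{equation}
Divide the momenta by $\sqrt{2h}$ and multiply time by $\sqrt{2h}$. The result is system (\ref{eq:H}) on the level $NE^*$, with
\begin{equation}\label{eq:H0}
H_0=\tfrac12|p|^2+\delta V(q),\qquad\delta=\frac1{2h},\qquad E^*=\tfrac12 .
\end{equation}
Now $L^*$ stands for a unit speed periodic orbit of the billiard in $D$. Its period $T$ is its length $|L^*|$, and $U$ is defined as before.

\medskip\noindent\textbf{BD1: Power law.} \emph{Near the smooth part of $\partial D$ we have $V=Q^{-\alpha}$, where $\alpha>0$ and $Q$ is smooth, positive in $D$, and has $Q=0$, $\nabla Q\neq0$ on $\partial D$.}

\medskip\noindent\textbf{BD2: Elliptic orbit.} \emph{$L^*$ meets $\partial D$ transversely and at smooth points. It is elliptic, its multipliers satisfy SP2, and the Birkhoff normal form $\varphi\mapsto\varphi+\beta+\Omega I$ of its return map has $\det\Omega\neq0$.}

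\medskip\noindent\textbf{IP3: Non-simultaneous impacts.} \emph{At each moment at most one of the points $q^*(\omega_0t+\theta^{(n)}_{min})$ lies on $\partial D$.}

\medskip\noindent
The smoothness of $U$ near $\theta_{min}$, which is implicit in IP1, will come out of the proof.

\begin{mainthm}\label{thm:gas}
Assume BD1, BD2 and IP1--IP3. For small $\delta$, system (\ref{eq:H0}) has a periodic orbit $x^*_\delta(\omega_0(\delta)t)$ of energy $\frac12$, with $\omega_0(\delta)\to\omega_0$ and $q^*_\delta\to q^*$ uniformly as $\delta\to0$. The conclusion of Theorem \ref{thm:smooth} holds with $x^*_\delta$ and $\omega_0(\delta)$ in place of $x^*$ and $\omega_0$.

In particular, for every sufficiently large $h$, the level $H=Nh$ of (\ref{eq:gas}) carries a positive measure set of quasi-periodic solutions with
$$\sup_t\big|q^{(n)}(t)-q^*(\bar\omega t+\theta^{(n)}_{min})\big|=o(1),\qquad\bar\omega=\frac{2\pi\sqrt{2h}}{|L^*|}\,(1+o(1))\qquad(h\to\infty),$$
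and the flow on this level is not ergodic.
\end{mainthm}

\begin{rem}\label{rem:error}
In \cite[Theorem 1]{RT}, formula (\ref{eq:chor}) is printed without $\psi_n$, and the container theorem refers back to it. The argument there gives (\ref{eq:chor}) as written here. It does not rescale the phases, and its tori continue those of IP1, whose size is small but independent of $\delta$. We do not obtain a rate for $\psi_n$ from IP1 alone either. The Appendix does remove $\psi_n$ from Theorem \ref{thm:smooth} whenever the tori of IP1 are visible in the normal form of order four, which includes every case for which IP1 is verified in \cite{RT}.

In a container, an error $O(\delta^{1/4})$ has to be measured from $x^*_\delta$ rather than from $x^*$. Indeed, $p^*$ is discontinuous, and the particles keep a distance of order at least $\delta^{1/\alpha}$ from the wall.
\end{rem}

\section{Smooth $N$-particle systems}\label{sec:smooth}

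We first isolate the two properties on which the proof rests. From them we compute the return map (Lemma \ref{lem:return}), check the twist (Lemma \ref{lem:twist}), and apply the KAM theorem.

Call a family of $C^\infty$ maps, indexed by $\delta$ and defined on a fixed domain, \emph{regular} if it converges with all derivatives as $\delta\to0$. Composition and the implicit function theorem preserve regularity. We write $O_j$ for a regular function of $(E,z)$ which is $O((|E|^{1/2}+|z|)^j)$, and $X_K$ for the vector field of a Hamiltonian $K$.

Allow $H_0$ to depend on $\delta$. Suppose that it has a periodic orbit $x^*_\delta(\omega_0(\delta)t)$ of energy $E^*$ and period $T_\delta\to T$, with $q^*_\delta\to q^*$ uniformly. Let $\Phi^t_\mu$ be the flow of
$$H_\mu=\sum_nH_0(x^{(n)})+\mu\,\cW,$$
where $\mu$ is \emph{independent} of $\delta$. Put $P_n=x^*(\theta^{(n)}_{min})$ and $P=(P_1,\dots,P_N)$. The two properties are as follows.

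\medskip\noindent\textbf{R1.} \emph{$\Phi^t_\mu(x)$ is regular in $(x,\mu,t)$ near $(P,0,T)$. The graph $\{(t',\Phi^{t'}_\mu(x)):0\leqslant t'\leqslant t\}$ is a Lipschitz function of $(x,\mu,t)$ in the Hausdorff metric, uniformly in $\delta$.}

\medskip\noindent\textbf{R2.} \emph{Near each $P_n$ there are regular coordinates $(\tau,E,z)$ in which $E=H_0-E^*$, the symplectic form is $dE\wedge d\tau+dI\wedge d\varphi$, and the origin is $x^*_\delta(\theta^{(n)}_{min})$. For $t$ near $T$, the time-$t$ map of $H_0$ is}
\begin{equation}\label{eq:one}
(\tau,E,z)\mapsto\big(\tau+t-T_\delta+\partial_ES+O_3,\;\;E,\;\;e^{i(\beta+\partial_IS)}z+O_4\big),
\end{equation}
\emph{where the rotation acts componentwise and $S=\frac k2E^2+E\,c\cdot I+\frac12\Omega I\cdot I$. The coefficients $\beta,k,c,\Omega$ are the same for all $n$ and converge as $\delta\to0$. Their limits satisfy}
\begin{equation}\label{eq:nd}
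k>0,\qquad\det\Omega\neq0,\qquad\det(\Omega-cc^\top/k)\neq0 .
\end{equation}

\begin{prop}\label{prop}
R1, R2, IP1 and IP2 imply the conclusion of Theorem \ref{thm:smooth}, with $x^*_\delta$ and $\omega_0(\delta)$ in place of $x^*$ and $\omega_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Here $H_0$ does not depend on $\delta$, and R1 is immediate from IP2. For R2, use $(E,z)$ as coordinates on the section $\theta=\theta^{(n)}_{min}$, and let $\tau$ be the time elapsed since crossing it. By (\ref{eq:BNF}), $\cI=\mathcal L+O_4$, where
$$\mathcal L(E,I)=\Big(\frac{E-\sum_{j\geqslant1}\omega_jI_j}{\omega_0},\,I\Big).$$
Put $S=\frac T2A\mathcal L\cdot\mathcal L$. Dividing the equations of motion by $\dot\theta=\omega_0+(A\mathcal L)_0+O_3$ gives
$$2\pi\frac{dt}{d\theta}=T-\partial_ES+O_3,\qquad2\pi\frac{dz_j}{d\theta}=i(\beta_j+\partial_{I_j}S)z_j+O_4 .$$
Integration over one turn yields (\ref{eq:one}). By SP1, $k=TA_{00}/\omega_0^2>0$. The linear isomorphism $\mathcal L$ takes $\{E=0\}$ to $\{\omega\cdot\cI=0\}$. So SP3 says that $S|_{E=0}$ and $S$ are non-degenerate, and these are the other two conditions in (\ref{eq:nd}).
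\end{proof}

The rest of this section proves Proposition \ref{prop}. We work on the level $NE^*$. The other levels are obtained by adding to $\cW$ a constant from $[-1,1]$, and all estimates are uniform in that constant.

\subsection{The return map}

Give the $n$-th particle the coordinates $(\tau_n,E_n,z^{(n)})$ of R2, and consider the section
$$\Sigma=\Big\{\sum\tau_n=0,\quad\sum E_n+\mu\cW=0\Big\}$$
of the energy level. For small $\mu$ the second equation determines $\sum E_n$, so $(\tau,E^\circ,z)\in\Pi\times\Pi\times\mathbb C^{N(d-1)}$ are coordinates on $\Sigma$. They are symplectic, because $\sum dE_n\wedge d\tau_n=\sum dE^\circ_n\wedge d\tau_n$ when $\tau\in\Pi$. By R1, (\ref{eq:one}) and the implicit function theorem, the return map $F_\mu$ after one turn and its return time $\cT$ are regular in $(\tau,E^\circ,z,\mu)$ on a fixed ball around the origin. Being symplectic on a ball, $F_\mu$ is exact.

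\begin{lem}\label{lem:return}
Put $\eps=\delta^{1/4}$, $\mu=\delta$, $E^\circ=\eps^2e$, $z=\eps\zeta$. Let $I^{(n)}$ now denote the actions of $\zeta^{(n)}$, let $\bar I=\frac1N\sum I^{(n)}$, and let $R$ be the rotation $\zeta^{(n)}\mapsto e^{i\beta}\zeta^{(n)}$. For small $\tau$ and bounded $(e,\zeta)$, the return map and the return time satisfy, with all derivatives,
\begin{equation}\label{eq:F}
F=R\circ\big(\id+\eps^2X_K+O(\eps^3)\big),\qquad\cT=T_\delta-\eps^2c\cdot\bar I+O(\eps^3).
\end{equation}
Here $K=\sum_nS(e_n,I^{(n)})+M_\delta(\tau)$, and $M_\delta$ is regular with limit $M(\tau)=T\,U(\theta_{min}+\omega_0\tau)$.
\end{lem}

\begin{proof}
First let $\mu=0$, so that $E=E^\circ$. The scaling turns $O_j$ into $O(\eps^j)$, with all derivatives. By (\ref{eq:one}) and $\sum e_n=0$, the condition $\sum\tau_n=0$ is restored at the time $\cT$ given in (\ref{eq:F}). The return map is therefore
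$$\tau\mapsto\tau+\eps^2\big(\partial_ES(e_n,I^{(n)})\big)_n^\circ+O(\eps^3),\qquad e\mapsto e,\qquad\zeta^{(n)}\mapsto e^{i(\beta+\eps^2\partial_IS(e_n,I^{(n)}))}\zeta^{(n)}+O(\eps^3).$$
This is (\ref{eq:F}) without the term $M_\delta$.

By regularity in $\mu$, the coupling changes $\cT$ and the unscaled map by $\mu$ times regular functions. For $\mu=\eps^4$ the changes in $\cT$, $\tau$ and $\zeta$ are $O(\eps^3)$. The change in $e$ is $\eps^2w(\tau)+O(\eps^3)$, where $w$ is the $\mu$-derivative of the increment of $E^\circ$ at $\mu=0$, $E=0$, $z=0$.

To find $w$, use the exact identity $\dot E_n=-\mu\,\partial_{q^{(n)}}\cW\cdot\dot q^{(n)}$. At $\mu=0$, $E=0$, $z=0$, the return time is $T_\delta$ and the motion is $q^{(n)}(t)=q^*_\delta(\theta^{(n)}_{min}+\omega_0(\delta)(t+\tau_n))$. In particular $\dot q^{(n)}=\partial_{\tau_n}q^{(n)}$. Hence
$$w=-\nabla M_\delta,\qquad M_\delta(\tau)=\int_0^{T_\delta}\cW\big(q^{(1)}(t),\dots,q^{(N)}(t)\big)\,dt .$$
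The functions $M_\delta$ tend uniformly to $M$, and their gradients $-w$ are regular. So $M$ is smooth and the convergence holds with all derivatives.
\end{proof}

From now on $K$ denotes its limit as $\delta\to0$. Then $F=R\circ(\id+\eps^2X_K+o(\eps^2))$, where $R$ still depends on $\delta$.

\subsection{The twist condition}

\begin{lem}\label{lem:twist}
A symplectic change of coordinates, which preserves $\tau$ and $I$ and commutes with $R$, brings $K$ to the form
$$K=\tfrac k2|J|^2+M(\tau)+K_2(I),$$
where $K_2$ is a non-degenerate quadratic form in the $N(d-1)$ transverse actions.
\end{lem}

\begin{proof}
Set $J_n=e_n+c\cdot(I^{(n)}-\bar I)/k$ and replace $\varphi^{(n)}$ by $\varphi^{(n)}-\tau_nc/k$. Then $J\in\Pi$, and the change is symplectic because $\sum\tau_n=0$. Completing the square in $e$ gives the stated form, with
$$K_2=\frac N2\,\Omega\bar I\cdot\bar I+\frac12\sum_n\Big(\Omega-\frac{cc^\top}k\Big)(I^{(n)}-\bar I)\cdot(I^{(n)}-\bar I).$$
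The mean and the deviations from it are independent variables. Thus $K_2$ is equivalent to the direct sum of $\Omega$ and $N-1$ copies of $\Omega-cc^\top/k$, which is non-degenerate by (\ref{eq:nd}).
\end{proof}

\subsection{Invariant tori}\label{sec:tori}

We use the classical KAM theorem for maps; see \cite{Poschel} for flows and \cite{Shang} for the version below. It is uniform in $\nu$, which ranges over a compact set.

\begin{thm}\label{thm:KAM}
Fix an invertible symmetric $\ell\times\ell$ matrix $B$ and an integer $r$. There are $r'\geqslant r$ and $\gamma>0$ such that the following holds for every $\eta>0$. Let $G$ be an exact symplectic $C^\infty$ map defined on $\T^\ell\times\{|\rho|<1\}$ and sufficiently $C^{r'}$-close to one of the maps $(\phi,\rho)\mapsto(\phi+\nu+B\rho,\rho)$, $\nu\in\T^\ell$. Then a set of positive measure is filled by embedded tori $\iota(\T^\ell)$ with
$$G(\iota(\phi))=\iota(\phi+\varpi),\qquad|e^{il\cdot\varpi}-1|\geqslant\gamma|l|^{-\ell-2}\ \ (0\neq l\in\mathbb Z^\ell),\qquad\|\iota-(\id,\rho_0)\|_{C^r}<\eta,$$
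where the constant vectors $\varpi$ and $\rho_0$ depend on the torus.
\end{thm}

We take $\ell=Nd-1$ and $r=4\ell+7$. The twist of our map is small, and we remedy this by iteration.

\begin{lem}\label{lem:iterate}
Let $F(\phi,\rho)=(\phi+\nu+\xi B\rho,\rho)+\xi f(\phi,\rho)$ for $|\rho|<2$, where $0<\xi\leqslant1$ and $\|f\|_{C^{r'}}\leqslant1$. Put $m=\lfloor1/\xi\rfloor$. For $|\rho|<1$ and $0\leqslant j\leqslant m$, uniformly in $\nu$ and $\xi$,
$$F^j(\phi,\rho)=(\phi+j\nu+j\xi B\rho,\rho)+O(\|f\|_{C^{r'}})\quad\text{in }C^{r'}.$$
\end{lem}

\begin{proof}
One step moves $\rho$ by at most $\xi$, so the iterates $F^j=(\phi_j,\rho_j)$ are defined. We have $DF=\id+O(\xi)$, and the higher derivatives of $F$ are $O(\xi)$. Since $(1+C\xi)^m\leqslant e^C$, the chain rule and induction on the order bound the derivatives of $F^j$ up to order $r'$. The claim now follows from
$$\rho_j=\rho+\xi\sum_{i<j}f_\rho\circ F^i,\qquad\phi_j=\phi+j\nu+\xi\sum_{i<j}\big(B\rho_i+f_\phi\circ F^i\big),$$
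where $f=(f_\phi,f_\rho)$.
\end{proof}

Fix a small $\eta>0$. Up to a linear rescaling of the variables and of time, $\frac k2|J|^2+M(\tau)$ is $H_{av}$. By IP1 it has a KAM-torus in $|\tau|+|J|<\eta$. Take the coordinates (\ref{eq:KAMtorus}) near this torus, and adjoin the angles $\varphi^{(n)}_j$ and the actions $I^{(n)}_j-1$. By Lemma \ref{lem:twist}, in the resulting coordinates $(\phi,\rho)\in\T^\ell\times\R^\ell$ the whole of $K$ has the form (\ref{eq:KAMtorus}), with some $\nu$ and an invertible $B$. The map $R$ is a translation in $\phi$.

Substitute $\kappa\rho$ for $\rho$, where $\kappa>0$ is small. Then $F$ takes the form required in Lemma \ref{lem:iterate}, with a new $\nu$ depending on $\delta$, and with
$$\xi=\eps^2\kappa,\qquad\|f\|_{C^{r'}}=O(\kappa)+o(1)\quad\text{as }\delta\to0\text{ for fixed }\kappa .$$
It remains exact, since it is homotopic to the inclusion and $\rho\,d\phi$ differs from a multiple of the former primitive by a closed form. Choose $\kappa$ small, and then let $\delta$ be small. Since $m\xi=1+O(\xi)$, Theorem \ref{thm:KAM} applies to $G=F^m$. We obtain a positive measure set of invariant tori $\iota(\T^\ell)\subset\Sigma$ of $F^m$.

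\subsection{From tori to choreographies}\label{sec:chor}

It remains to control the return times. On $F^j\circ\iota$, $0\leqslant j<m$, Lemma \ref{lem:iterate} and Theorem \ref{thm:KAM} give $\rho=\rho_0+O(\eta)$ in $C^r$. Hence $\bar I=\const+O(\kappa\eta)$ there. By (\ref{eq:F}), for small $\delta$ there is a constant $T'=T_\delta+O(\eps^2)$ such that
\begin{equation}\label{eq:roof}
\|\cT\circ F^j\circ\iota-T'\|_{C^{2\ell+4}}=O(\eta/m),\qquad0\leqslant j<m .
\end{equation}
Let $\cT_m=\sum_{j<m}\cT\circ F^j\circ\iota$, and let $m\bar T$ be its mean over $\T^\ell$. Then $\bar T=T'+O(\eta/m)$. Since $\varpi$ is Diophantine, Fourier series solve the equation
\begin{equation}\label{eq:cohom}
u(\phi+\varpi)-u(\phi)=\cT_m(\phi)-m\bar T
\end{equation}
with a loss of at most $2\ell+3$ derivatives, so $\|u\|_{C^1}=O(\eta)$.

The map $\Gamma(\phi,t)=\Phi_\delta^{t-u(\phi)}(\iota(\phi))$ satisfies $\Gamma(\phi,t+m\bar T)=\Gamma(\phi+\varpi,t)$. It therefore carries a linear flow on an $(\ell+1)$-torus to our flow, and the solutions through $\iota(\T^\ell)$ are quasi-periodic. Summing (\ref{eq:cohom}) over blocks of $m$ returns, and using (\ref{eq:roof}) within a block, we find that the $j$-th return occurs at time
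$$t_j=j\bar T+O(\eta),\qquad\text{uniformly in }j\in\mathbb Z .$$
Put $\bar\omega=2\pi/\bar T=\omega_0(\delta)+O(\eps^2)$.

At time $t_j$ we have $|\tau|<\eta$, $E=O(\eps^2)$ and $z=O(\eps)$. Compare the solution with the uncoupled one which starts at $(\tau,0,0)$. By the second part of R1, for $t_j\leqslant t\leqslant t_{j+1}$,
$$x^{(n)}(t)=x^*_\delta\big(\theta^{(n)}_{min}+\omega_0(\delta)(t-t_j+\tau_n)+O(\eps)\big)+O(\eps).$$
Moreover $\omega_0(\delta)(t-t_j)=\bar\omega t-2\pi j+O(\eta+\eps^2)$. This is (\ref{eq:chor}) with $\psi_n=O(\eta+\eps)$, where the constant does not depend on $\eta$. The same estimate holds for solutions which start on these orbits within time $\delta$ of the tori $\iota(\T^\ell)$, and their initial conditions have positive measure in the energy level. As $\eta$ was arbitrary, Proposition \ref{prop} is proved.\qed

\section{Repelling particles in a container}\label{sec:container}

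To prove Theorem \ref{thm:gas} we verify R1 and R2 for the Hamiltonian (\ref{eq:H0}). After a shift of time, none of the points $q^*(\theta^{(n)}_{min})$ lies on $\partial D$.

\subsection{Passing the wall}

\begin{lem}\label{lem:wall}
Assume BD1. Let $x(t)$, $0\leqslant t\leqslant t_1$, be a motion of $N\geqslant1$ independent billiard particles, near which $\cW$ is smooth. Let its impacts be transverse, at smooth points of $\partial D$, and at distinct times in $(0,t_1)$. Then both statements of R1 hold for $(x,\mu,t)$ near $(x(0),0,t_1)$. At $\mu=0$ the limit of $\Phi^t_\mu$ is the billiard flow.
\end{lem}

\begin{proof}
Away from the impacts the vector field is regular. By composition, it suffices to treat a short arc with one impact, say of particle $n$. Write $q,p\in\R^{Nd}$ for all positions and momenta, and $Q$ for $Q(q^{(n)})$. The equations are
$$\dot q=p,\qquad\dot p=\alpha\delta Q^{-\alpha-1}\nabla Q+f(q,\mu).$$
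The force $f$ collects the interaction and the wall forces on the other particles. It is regular, and its limit vanishes at $\mu=0$.

Introduce the variable
$$s=Q-\delta Q^{-\alpha}.$$
It increases from $-\infty$ to $+\infty$ as $Q$ runs over $(0,\infty)$. Let $Q=Y_\delta(s)$ be the inverse function, and put
$$\lambda=\lambda_\delta(s)=Y_\delta'(s)=\big(1+\alpha\delta Q^{-\alpha-1}\big)^{-1}\in(0,1).$$
In the time $\sigma$ defined by $dt=\lambda\,d\sigma$, the equations become
\begin{equation}\label{eq:convex}
\frac{dt}{d\sigma}=\lambda,\qquad\frac{dq}{d\sigma}=\lambda p,\qquad\frac{dp}{d\sigma}=\lambda f+(1-\lambda)\nabla Q,\qquad\frac{ds}{d\sigma}=p\cdot\nabla Q .
\end{equation}
We regard $s$ as a separate unknown. This is legitimate because $Q(q)-Y_\delta(s)$ is an integral of (\ref{eq:convex}). The initial value of $s$ is a regular function of $q$.

On compact subsets of $s>0$, the implicit function theorem gives $Y_\delta(s)\to s$ in $C^\infty$. For $s<0$ write $Y_\delta=\delta^{1/\alpha}y$. Then $\delta^{1/\alpha}y-y^{-\alpha}=s$, and the same theorem gives $y\to|s|^{-1/\alpha}$ in $C^\infty$ on compact sets. Thus, away from $s=0$, the function $\lambda_\delta$ converges with all derivatives to
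$$\lambda_0(s)=1\ \text{ for }s>0,\qquad\lambda_0(s)=0\ \text{ for }s<0 .$$
Being bounded, it also converges in $L^1$ near $s=0$.

Follow the given arc in the limit system, with $\mu=0$. The flight is free until $s=Q$ reaches $0$, which it does with $ds/d\sigma<0$. While $s<0$, the variables $t$ and $q$ are frozen, $dp/d\sigma=\nabla Q$, and $d^2s/d\sigma^2=|\nabla Q|^2$ is a positive constant. So $s$ returns to $0$ with the opposite velocity. At that moment $p\cdot\nabla Q$ has changed sign and the tangential part of $p$ is unchanged, which is the law of elastic reflection. Then free flight resumes.

For a small $s_0>0$, the hypersurfaces $s=\pm s_0$ cut this solution transversely into five pieces. On three of them $|s|\geqslant s_0$. There the vector field (\ref{eq:convex}) is regular, and hence so are the transition maps. On the other two $ds/d\sigma\neq0$, and we use $s$ as the independent variable. For $Z=(t,q,p,\mu)$ this gives
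$$\frac{dZ}{ds}=g_1(Z)+\lambda_\delta(s)\,g_2(Z),\qquad|s|\leqslant s_0,$$
with regular $g_1,g_2$. Since $0\leqslant\lambda_\delta\leqslant1$ and $\lambda_\delta\to\lambda_0$ in $L^1$, the solutions converge uniformly by Gronwall's inequality. Differentiation with respect to initial data never falls on $\lambda_\delta(s)$. So the system extended by its variational equations of any order has the same form, and these two transition maps are regular too.

Compose the five maps. At the end $dt/d\sigma\to1$, so the implicit function theorem lets us stop at a prescribed $t$. This proves regularity. Finally, on each piece the derivatives of $(t,q,p)$ with respect to the data and to the independent variable are bounded uniformly in $\delta$, as are the derivatives of the endpoints of the piece. This is the Lipschitz property of the graphs.
\end{proof}

By IP2, IP3 and BD2, the lemma applies to one turn of the uncoupled choreography. Thus R1 holds.

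\subsection{The periodic orbit of a single particle}

Take the hyperplane through $q^*(\theta^{(1)}_{min})$ orthogonal to the orbit. On the corresponding section of the single-particle phase space use as coordinates $E$ and the components $z$ of $q$ and $p$ along the hyperplane. Let $\tau$ be the time elapsed since crossing the section. These coordinates are symplectic and regular. By Lemma \ref{lem:wall} with $N=1$, the flow for $t$ near $T$ is
\begin{equation}\label{eq:raw}
(\tau,E,z)\mapsto\big(\tau+t-\Theta(E,z),\,E,\,f_E(z)\big),
\end{equation}
where the return time $\Theta$ and the return map $f_E$ are regular and tend to those of the billiard.

By BD2 and the implicit function theorem, $f_E$ has an elliptic fixed point, regular in $E$, with no resonances up to order four. Birkhoff normalization depends smoothly on a finite jet at this point. So a regular, $E$-dependent symplectic change of $z$ gives
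$$f_E(z)=e^{i(\beta(E)+\Omega(E)I)}z+O(|z|^4).$$
This change adds to the symplectic form a term $dE\wedge\vartheta_E$, where $\vartheta_E$ is a $1$-form in $z$. It is closed because the symplectic form is closed. Adding to $\tau$ its primitive that vanishes at $z=0$ makes the coordinates symplectic again, and keeps the form (\ref{eq:raw}).

The map (\ref{eq:raw}) is symplectic. Comparing the terms which contain $dE$, we get $d_z\Theta=-\beta'(E)\cdot dI+O(|z|^2)$. Therefore
$$\Theta=T_\delta-kE-c\cdot I+O_3,\qquad T_\delta=\Theta(0,0),\quad k=-\partial_E\Theta(0,0),\quad c=\beta'(0).$$
This proves (\ref{eq:one}), with $\beta=\beta(0)$ and $\Omega=\Omega(0)$.

In the billiard limit a change of energy only changes the speed. Hence $\Theta(E,0)=|L^*|/\sqrt{1+2E}$, and the multipliers do not depend on $E$. So in the limit $k=|L^*|>0$ and $c=0$, and (\ref{eq:nd}) reduces to the condition $\det\Omega\neq0$ of BD2.

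Let $x^*_\delta$ be the periodic orbit through the origin of our chart, parametrized so that the origin is $x^*_\delta(\theta^{(1)}_{min})$. Transport the chart by the single-particle flow to the points $x^*_\delta(\theta^{(n)}_{min})$. The new charts are regular by Lemma \ref{lem:wall}, and (\ref{eq:one}) holds in each of them. This gives R2. By the same lemma, $q^*_\delta\to q^*$ at every phase other than those of the impacts. The speeds are uniformly bounded, so the convergence is uniform.

\begin{proof}[Proof of Theorem \ref{thm:gas}]
Proposition \ref{prop} now gives the first assertion. Letting $\eta$ tend to zero slowly with $\delta$, and returning to the original time, we obtain the stated asymptotics.

The orbits we have found form an invariant set of positive measure. On it every particle stays $O(\delta^{1/4})$-close to the orbit $x^*_\delta$, whose scaled speed tends to $1$ away from the wall. So this set misses the non-empty open part of the energy level where the positions are close to those of $P$ and the first particle has scaled speed less than $\frac12$. Hence the flow is not ergodic.
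\end{proof}

\section{Discussion}

\textbf{Other interactions.} The pairwise form of $\cW$, on which the averaging near the walls relies in \cite{RT}, has played no role. Both theorems hold for any function $\cW$ of the $N$ positions which is smooth near the uncoupled choreography and whose average satisfies IP1.

\medskip
\textbf{Simultaneous impacts.} Assumption IP3 enters once. It says that the choreography, seen as a single billiard orbit in $D^N$, avoids the edges of $D^N$. Without it the averaged potential need not be smooth. The separate results of \cite{RT} on the rectangular box, which include such a case, are not treated here.

\appendix
\section{The size of the phase oscillations}

In \cite{RT}, assumption IP1 is verified for non-resonant minima with twist and, by means of Rink's normal form \cite{Rink}, for generic equidistant configurations. In both cases the following holds.

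\medskip\noindent\textbf{IP1$'$.} \emph{In some symplectic coordinates $w$ centered at its minimum, $H_{av}=\const+h_2+h_4+O(|w|^5)$, where $h_j$ is a homogeneous polynomial of degree $j$, $\{h_2,h_4\}=0$, and $h_2+h_4$ has a KAM-torus.}

\begin{prop}
Under the hypotheses of Theorem \ref{thm:smooth} and IP1$'$, its conclusion holds with $\psi_n=0$ in (\ref{eq:chor}).
\end{prop}

\begin{proof}
Since $x^*$ is smooth, it is enough to obtain $\psi_n=O(\eps)$. By Section \ref{sec:chor}, we need tori along whose orbits $\tau=O(\eps)$ and for which (\ref{eq:roof}) holds with $\eta=\eps$. The unscaled map $F_\mu$ now depends on $\mu$ only. We apply IP1$'$ to the rescaled Hamiltonian $\frac k2|J|^2+M$.

\emph{A chart.} The closure of the flow of $h_2$ is a compact abelian group which preserves $h_2+h_4$. Its generating Hamiltonians are integrals, so they are constant on the KAM-torus. As this torus is Lagrangian, the group preserves it. The group acts on it by translations, because it commutes with a minimal linear flow. The chart (\ref{eq:KAMtorus}) is built from a Weinstein neighborhood and one averaging step, and both can be taken equivariant. Then $h_2$ is affine in $\rho$, and $h_4$ has the form (\ref{eq:KAMtorus}) with some $\nu$ and an invertible $B$.

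\emph{A conjugation.} In unscaled variables, writing $E$ for $E^\circ$, we have $F_\mu=F_0\circ(\id+\mu X_{\tilde M})+O(\mu^2)$ for some function $\tilde M$. By the proof of Lemma \ref{lem:return} we may take $\tilde M(\tau,0,0)=M(\tau)$. Conjugation by the time-$\mu$ map of a function $\chi$ adds $\chi-\chi\circ F_0$ to $\tilde M$. Since $k\neq0$, a $\chi$ linear in $\tau$ removes $\partial_E\tilde M(0)$. Next, by SP2, a function $\chi(\tau,z)$ made of terms of degrees one and two in $z,\bar z$ removes all such terms from $\tilde M(\tau,0,z)$, except the monomials $z^{(n)}_j\bar z^{(n')}_j$. Thus we may assume that
\begin{equation}\label{eq:Mtilde}
\tilde M=M(\tau)+M_2(\tau,z)+O\big(|z|^3+|E|(|\tau|+|E|+|z|)\big),\qquad\{M_2,\bar I\}=0,
\end{equation}
with $M_2$ quadratic in $z,\bar z$. The conjugacy moves points by only $O(\eps^4)$.

\emph{Small tori.} In the variables $y=(\tau,e,\zeta)$, formula (\ref{eq:Mtilde}) reads $\tilde M=M+O(\eps^2|y|^2)$. The remainders in (\ref{eq:one}) vanish to second order at the origin. So (\ref{eq:F}) improves to
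$$F=R\circ\exp(\eps^2X_K)+\eps^2\,O\big(\eps^4+\eps^2|y|+\eps|y|^2\big).$$
Pass to the coordinates of Lemma \ref{lem:twist} and IP1$'$, and substitute $\sigma y$ for $y$, where $\sigma=\Lambda\eps$ and $\Lambda$ is large. The remainder becomes $\eps^2\sigma^2O(1/\Lambda)$ with all derivatives, and $K$ becomes $h_2+\sigma^2(h_4+K_2)+O(\sigma^3)$. In the chart chosen above, the flow of $h_2$ is a translation in $\phi$. We can therefore repeat Section \ref{sec:tori} with
$$\xi=\eps^2\sigma^2\kappa,\qquad\|f\|_{C^{r'}}=O(\kappa)+\kappa^{-2}O(\Lambda^{-1}+\sigma).$$
Fix $\kappa$ small and then $\Lambda$ large. For all small $\eps$ we obtain a positive measure set of tori of $F^m$, with $m$ of order $\eps^{-4}$. Along their orbits $\tau=O(\eps)$, $E=O(\eps^3)$ and $z=O(\eps^2)$.

\emph{Return times.} Let $\bar I$ now be the mean of the unscaled actions. The following estimates hold with derivatives in $(\phi,\rho)$. We have
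$$\cT=T-c\cdot\bar I+O_3+\mu\cdot(\text{a smooth function})=\const-c\cdot\bar I+O(\eps^5).$$
In one return the uncoupled motion changes $\bar I$ by $O(|I_0|^3+|z|^5)=O(\eps^9)$, by (\ref{eq:BNF}). The coupling changes it by $O(\mu|z|^3+\mu|E||z|+\mu^2|z|+\mu^3)=O(\eps^9)$, by (\ref{eq:Mtilde}). Hence $\bar I\circ F^j-\bar I=O(\eps^5)$ in $C^r$ for $j\leqslant m$.

For $j=m$ this is an equation of type (\ref{eq:cohom}) for $\bar I\circ\iota$. It gives $\bar I\circ\iota=\const+O(\eps^5)$ in $C^{2\ell+4}$. Therefore $\cT\circ F^j\circ\iota=T'+O(\eps^5)$ in this norm for all $j<m$, with $T'=T+O(\eps^4)$. This is (\ref{eq:roof}) with $\eta=\eps$.
\end{proof}

\end{document}
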